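\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Rib}{\operatorname{Rib}}
\newcommand{\Len}{\operatorname{Len}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Ribbonlength and Bridge Number of Knots and Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ribbonlength, folded ribbon knot, bridge number}
\subjclass[2020]{57K10}

\begin{abstract}
The ribbonlength of a knot or link measures how long a strip of unit width must be in order to tie it and fold it flat.
The best known general upper bound is twice the crossing number.
We show that
$$\Rib(K)\leq \sqrt3\,c(K)$$
for every knot or link $K$.
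This comes from a more precise result, that the ribbonlength of a knot is comparable to its bridge number $b(K)$.
For a link with $\mu$ components,
$$\tfrac1{48}\,(b(K)-\mu)\leq \Rib(K)\leq 2\sqrt3\,b(K).$$
Among links, the upper bound is optimal for every bridge number greater than one.
The lower bound shows that no sublinear function of the crossing number bounds the ribbonlength of all knots.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic question of geometric knot theory is how much material it takes to tie a given knot.
When the material is a strip of paper pressed flat on a table, one obtains the {\it folded ribbon knots\/} of Kauffman~\cite{K}.
We use the definitions of~\cite{DKTZ} in the following form.

\begin{definition}
Let $S$ be a finite disjoint union of flat annuli and M\"obius bands of width $w$ with geodesic boundary.
Choose finitely many disjoint straight segments running across $S$, called {\it fold lines\/}.
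A {\it folded ribbon link\/} is a piecewise linear embedding $(f,z)\colon S\to\R^2\times\R$ such that $f$ is isometric between consecutive fold lines and folds $S$ over along each of them.
Its {\it core\/} is the union of the center curves of $S$, and it represents the link type of the embedded core.
\end{definition}

The height $z$ only records the crossing information, that is, the order of the sheets over each point of the plane.
To recover a height from this order, triangulate so that $f$ is simplicial, give the vertices heights in the prescribed order, and extend linearly.

\begin{definition}
The {\it ribbonlength\/} $\Rib(K)$ of a knot or link $K$ is the infimum of $\Len/w$ over all folded ribbon links representing $K$, where $\Len$ is the length of the core in $S$.
\end{definition}

A flattened thin tube shows that the trivial knot has ribbonlength $0$.
In terms of the crossing number $c(K)$, Tian~\cite{T} found a quadratic upper bound and Denne~\cite{D} one of order $c(K)^{3/2}$.
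Kim, No and Yoo~\cite{KNY} obtained the first linear bound,
$$\Rib(K)\leq 2.5\,c(K)+1.$$
Yoo~\cite{Y2} lowered it to
$$\Rib(K)\leq 2\,c(K).$$
He also reached the coefficient $\sqrt3$ for alternating links with a bipartite checkerboard graph~\cite{Y1}.
Our first result removes both of these hypotheses.

\begin{theorem}\label{thm:main}
For any knot or link $K$,
$$\Rib(K)\leq\sqrt3\,c(K).$$
If $K$ is an alternating knot, then also $\Rib(K)\leq\frac{2}{\sqrt3}\,c(K)+2\sqrt3$.
\end{theorem}

The invariant that actually governs ribbonlength is the bridge number $b(K)$.

\begin{theorem}\label{thm:bridge}
For any knot or link $K$ with $\mu$ components,
$$\frac{b(K)-\mu}{48}\leq\Rib(K)\leq2\sqrt3\,b(K).$$
\end{theorem}

This upper bound cannot be improved for any bridge number $p\geq2$.
Indeed, the torus link $T(p,pn)$ has bridge number $p$, and we prove the following.

\begin{theorem}\label{thm:sharp}
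For every $p\geq2$,
$$\lim_{n\to\infty}\Rib(T(p,pn))=2\sqrt3\,p.$$
Hence the supremum of the ribbonlengths of $p$-bridge links is exactly $2\sqrt3\,p$.
\end{theorem}

The {\it ribbonlength crossing number problem\/}~\cite{D} asks for the best exponents in
$$c_1\cdot c(K)^\alpha\leq\Rib(K)\leq c_2\cdot c(K)^\beta.$$
Diao and Kusner conjectured that $\beta=1$, and \cite{KNY} proves $\beta\leq1$.
Denne and Patterson~\cite{DP} showed that $\alpha=0$, by tying all $(2,q)$-torus knots with length $8\sqrt3$, which they conjectured to be optimal for large $q$.
Theorem~\ref{thm:bridge} ties every $2$-bridge knot or link with half of that length.
It also shows that $\beta$ cannot be less than $1$ (Corollary~\ref{cor:beta}).
We know of no earlier proof that ribbonlength is unbounded on knots.

We do not prove that the coefficient $\sqrt3$ in Theorem~\ref{thm:main} is optimal.
This would follow if the Hopf link has ribbonlength $2\sqrt3$, as stated in~\cite{Y1}.
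The lower bound there rests on Schwartz's theorem for M\"obius bands~\cite{Sch}, and we have not been able to settle the case where a component is an annulus.
We also leave open whether Theorem~\ref{thm:sharp} has an analogue for knots.
The constant $48$ is not optimized.

Section~\ref{sec:pre} fixes notation for ribbons and for two kinds of link presentations.
Section~\ref{sec:construction} turns these presentations into folded ribbons.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}.

\section{Preliminary}\label{sec:pre}

\subsection{Bends}\label{subsec:bends}\

Consider a component of a folded ribbon link, of width $1$ and length $\ell$.
Its universal cover is the strip $\R\times[-\frac12,\frac12]$, with deck transformation $(s,\tau)\mapsto(s+\ell,\pm\tau)$.
We extend the fold lines to a foliation by the segments
$$\{(s+\tau u(s),\tau): |\tau|\leq\tfrac12\},\qquad s\in\R,$$
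where $u$ is continuous and is linear between consecutive fold lines.
As in~\cite{Sch}, we call these segments {\it bends\/}.
The map $f$ does not increase lengths, and it sends the bend at $s$ isometrically onto a segment $\beta(s)$ of length at least $1$.

Since the fold lines are disjoint, $|u'|<2$.
So the endpoints of $\beta(s)$ move with speed at most $2$.
The direction of a bend in the strip turns with speed $|u'|/(1+u^2)\leq2$.
Hence, for fixed $|r|\leq\frac12$, the point at signed distance $r$ from the midpoint of the bend also moves with speed at most $2$.

\begin{lemma}\label{lem:diag}
Let $X$ and $Y$ be endpoints of $\beta(s)$ and $\beta(t)$, respectively.
If $|X-Y|$ exceeds the lengths of both segments, then $\ell\geq2\sqrt{|X-Y|^2-1}$.
\end{lemma}

\begin{proof}
We may assume $s<t<s+\ell$.
Let $\tilde X,\tilde Y$ be the corresponding ends of the bends in the strip, so that $|\tilde X-\tilde Y|\geq|X-Y|$.
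Suppose that $\tilde Y$ is not to the right of $\tilde X$.
Then it lies on the other boundary line, between the other end of the bend at $s$ and the point opposite $\tilde X$.
Thus $|\tilde X-\tilde Y|$ is at most the length of $\beta(s)$, a contradiction.
So $\tilde Y$ is to the right of $\tilde X$, by at least $\sqrt{|X-Y|^2-1}$.
In the same way, the deck translate of $\tilde X$ is at least this far to the right of $\tilde Y$.
The two horizontal distances add up to $\ell$.
\end{proof}

\subsection{Bridge presentations}\label{subsec:bridge}\

The {\it bridge number\/} $b(K)$ is the least number of local maxima of a coordinate function on a link of type $K$.
We use the following standard description, which is obtained by pushing the bridges onto the bridge sphere.
If $b=b(K)$, there are points $p_1,\dots,p_{2b}$ in a plane, and two systems $U$ and $O$, each consisting of $b$ disjoint arcs joining these points in pairs, such that $K$ is represented by
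\begin{equation}\label{eq:bridge}
\big(U\times\{-\tfrac12\}\big)\cup\big(\{p_1,\dots,p_{2b}\}\times[-\tfrac12,\tfrac12]\big)\cup\big(O\times\{\tfrac12\}\big).
\end{equation}
Any connected sum of links satisfies $b(K_1\#K_2)\leq b(K_1)+b(K_2)-1$.
For knots, equality holds by a theorem of Schubert~\cite{S}.

\subsection{Rotated three-page presentations}\

Take three half-planes, the {\it pages\/}, which meet along the $z$-axis at equal angles.
A {\it three-page presentation\/} of a link writes it as a union of arcs, each properly embedded in one page.
The endpoints of the arcs are the {\it binding points\/}.
Following Yoo~\cite{Y1}, the presentation is {\it rotated\/} if each component, suitably oriented, visits the pages in the order $1,2,3,1,2,3,\dots$.
We regard the axis as a circle in $S^3$.
A presentation is then determined by the cyclic order of its binding points and a noncrossing pairing in each page.

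The next lemma is essentially a special case of the results of~\cite{Y1}.

\begin{lemma}\label{lem:rotated}
An iterated connected sum of torus links $T(2,\pm q_1),\dots,T(2,\pm q_k)$ with $q_i\geq2$ has a rotated presentation with $3(q_1+\dots+q_k)$ arcs.
\end{lemma}

\begin{proof}
Index $3q$ binding points in order by $\Z/3q$, and join $j$ to $j+2$ in page $j \bmod 3$.
This is a rotated presentation of a closed $2$-braid running along the axis.
Let $\nu_j$ be the unit vector pointing into page $j$.
Between the binding points $j$ and $j+1$, the vector from one strand to the other turns from $\nu_{j-1}$ to $-\nu_j$, through the angle $\pi/3$.
The total turning is $q\pi$, so the link is $T(2,q)$ or its mirror image.
A reflection gives the other one.

Now take rotated presentations of $K_1$ and $K_2$.
On the components to be summed, choose binding points $p$ and $p'$ at which pages $1$ and $2$ meet.
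Replace $p$ by two nearby points $p_-$ and $p_+$.
Between them insert the binding points of $K_2$ other than $p'$, in the linear order obtained by cutting the axis at $p'$.
Of the four arcs that ended at $p$ or $p'$, attach the page $1$ arc of $K_1$ and the page $2$ arc of $K_2$ to $p_-$, and attach the other two to $p_+$.
The pairings remain noncrossing, the presentation is rotated, and the numbers of arcs add.

A sphere around the interval $[p_-,p_+]$ meets the new link twice.
Collapsing its inside gives $K_1$ and collapsing its outside gives $K_2$, so the link is a connected sum.
For the sum with the other relative orientation, first rotate $K_2$ through $\pi$ so as to exchange pages $1$ and $2$.
\end{proof}

\section{Construction}\label{sec:construction}

Hennessey~\cite{H} observed that a finely pleated ribbon can be wrapped arbitrarily often at almost no cost, provided that an ``escape accordion'' leads it out of the wrapping.
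This idea also underlies~\cite{DP}.
We apply it to a whole bridge presentation at once, and we replace the parallel pleats of the escape accordion by two fans.

\begin{lemma}\label{lem:ramp}
For any $\rho>0$, the rectangle $[0,\sqrt3]\times[0,1]$ can be folded into the region $0\leq x<\rho$ of the $xy$-plane so that its left side goes to $\{0\}\times[-1,0]$ and its right side goes to $\{0\}\times[0,1]$.
The creases join the bottom side to the top side, and they meet each other only at two corners.
\end{lemma}

\begin{proof}
The diagonal from $P=(0,0)$ to $Q=(\sqrt3,1)$ has length $2$ and makes the angle $\pi/3$ with the left and right sides.
Fix an integer $m\geq1$, and let $\theta(\varphi)$ be the distance from $\varphi$ to $\frac{\pi}{3m}\Z$.
Above the diagonal, use polar coordinates $(r,\varphi)$ at $P$, with $\varphi\in[0,\frac\pi3]$ measured from the left side, and put
$$f=(0,-1)+r\,(\sin\theta(\varphi),\ \cos\theta(\varphi)).$$
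Below the diagonal, use polar coordinates at $Q$, with $\varphi$ measured from the diagonal, and put
$$f=(0,1)+r\,(\sin\theta(\varphi),\ -\cos\theta(\varphi)).$$
Both formulas send the point of the diagonal at distance $r$ from $P$ to $(0,r-1)$.
The map is isometric on each of the $4m$ sectors of angle $\pi/6m$, and it sends the two sides to the required segments.
Finally $0\leq x\leq2\sin(\pi/6m)$, which is less than $\rho$ for large $m$.
\end{proof}

We call this folded rectangle a {\it ramp\/}.

\begin{proposition}\label{prop:upper}
For any knot or link $K$, we have $\Rib(K)\leq2\sqrt3\,b(K)$.
\end{proposition}

\begin{proof}
Let $b=b(K)$, and fix small $\varepsilon,\eta>0$.
The proof has three steps.

\medskip
\noindent{\bf Step I.} Compressing a bridge presentation

Place the link \eqref{eq:bridge} so that $U$ and $O$ lie in the $xz$-plane and the last factor is the $y$-axis.
Isotope $U$ and $O$ separately, fixing their endpoints, so that the following hold for small disjoint axis-parallel squares $Q_j$ centered at the points $p_j$.
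\begin{enumerate}
\item $U\cap Q_j$ is the segment from $p_j$ to the midpoint of the bottom side.
\item $O\cap Q_j$ is the segment from $p_j$ to the midpoint of the top side.
\item The parts $U'$ and $O'$ of $U$ and $O$ outside the open squares are polygonal, with no edge parallel to the $z$-axis.
\end{enumerate}
Now shrink the $x$-coordinate until the total variation of $x$ along $U'$ and $O'$ is less than $\varepsilon$.
The squares become rectangles of some width $2\rho>0$.

\medskip
\noindent{\bf Step II.} Assembling the ribbon

For an arc $\gamma$ of $U'$, consider the surface $\gamma\times[-1,0]$.
Its projection to the $xy$-plane is a folded rectangle of width $1$, whose length is the variation of $x$ along $\gamma$.
The fold lines are perpendicular to the core and occur at the local extrema of $x$.
We call these surfaces {\it lower strips\/}.
Likewise the surfaces $\gamma\times[0,1]$, for the arcs $\gamma$ of $O'$, are the {\it upper strips\/}.

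At each $p_j$, join the end of the lower strip to the end of the upper strip by a ramp, translated to the $x$-coordinate of $p_j$.
Since rectangles are glued end to end, we obtain flat closed bands of width $1$ and total length less than $2\sqrt3\,b+\varepsilon$.
Trim a margin of width $\eta$ from both edges.
This removes the corners $P$ and $Q$ of each ramp, so the fold lines become disjoint.

It remains to give heights to the ramps.
The two ends and the creases of the $j$-th ramp are now disjoint segments, arranged in order.
Give them strictly increasing constant heights, from that of the bottom of $Q_j$ to that of its top.
Cut each trapezoid between them by a diagonal and extend the height linearly.

\medskip
\noindent{\bf Step III.} The ribbon is embedded and represents $K$

The lower strips are disjoint and embedded because $U'$ is, and the same holds for the upper strips.
After trimming, the lower strips lie in $y\leq-\eta$ and the upper strips lie in $y\geq\eta$.
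A ramp is embedded, since $f$ is injective on each trapezoid and the interiors of different trapezoids have disjoint ranges of heights.
Apart from its ends, the $j$-th ramp lies in the interior of the column $Q_j\times\R$, which meets nothing else.

Outside the columns, the core coincides with the link \eqref{eq:bridge}.
Inside a column, each of the two is a single arc, monotone in $z$, and they have the same endpoints.
So the core represents $K$, and
$$\Rib(K)\leq\frac{2\sqrt3\,b+\varepsilon}{1-2\eta}.$$
Let $\varepsilon$ and $\eta$ tend to $0$.
\end{proof}

For a few links of large bridge number relative to their crossing number, we use Yoo's stacks of equilateral triangles~\cite{Y1} instead.
We include a proof, in which the folds are separated from each other.

\begin{lemma}\label{lem:triangles}
If $K$ has a rotated presentation with $N$ arcs, then $\Rib(K)\leq N/\sqrt3$.
\end{lemma}

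\begin{proof}
Let $\Delta$ be a horizontal equilateral triangle of altitude $1$, centered on the axis, whose $k$-th side is bisected by page $k$.
Put a copy of $\Delta$ at each binding point.
For an arc in page $k$ with ends at heights $z_1$ and $z_2$, join the $k$-th sides of the two copies by two rectangles.
These meet along a horizontal segment at height $(z_1+z_2)/2$, lying a distance $\varepsilon|z_1-z_2|$ outside that side.
The bands in one page have similar cross sections, so they are disjoint.
We obtain an embedded surface $W$, whose intersection with the pages represents $K$.

Unfold the planar projection of a component of $W$ with $m$ arcs by successive reflections in its creases.
For $\varepsilon=0$, the cyclic order of the pages produces a straight strip of equilateral triangles of width $1$.
The product of the $m$ reflections is then a translation or a glide reflection by $m/\sqrt3$ along the midline.
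For small $\varepsilon>0$ the mirrors move slightly, parallel to themselves.
The product therefore keeps its linear part.
It has an invariant line close to the old midline, which it shifts by nearly $m/\sqrt3$.

Fix $\eta>0$ and take $\varepsilon$ small enough.
The strip of width $1-\eta$ around this line lies in the unfolded surface and crosses the creases in disjoint segments.
It closes up to a folded ribbon in $W$ which runs once around the component.
Letting $\varepsilon\to0$ and then $\eta\to0$ proves the lemma.
\end{proof}

\section{An upper bound of ribbonlength}\label{sec:upper}

We now estimate the bridge number from a diagram.
Each crossing consists of two {\it passages\/}, one over and one under.
Assign heights to the passages so that each overpass is higher than its underpass, and interpolate monotonically along the edges.
The resulting link has the given diagram, so its number of local maxima bounds the bridge number.
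Such liftings are studied in~\cite{BKVV}.

The first lemma refines the count given by the bisected vertex leveling of~\cite{NOY}.
We use the following result of Lempel, Even and Cederbaum~\cite{LEC}.
If $xy$ is an edge of a $2$-connected graph, then the vertices can be ordered from $x$ to $y$ so that every other vertex has both an earlier and a later neighbor.

\begin{lemma}\label{lem:half}
Suppose that $K$ has a diagram with $n\geq4$ crossings whose underlying plane graph $G$ is $4$-edge-connected.
Then $2b(K)\leq n$.
\end{lemma}

\begin{proof}
The graph $G$ has no loop, cut vertex or triple edge, since each of these would give a cut with at most two edges.
Call a set of vertices {\it small\/} if it is a pair joined by two edges, or a triple spanning exactly the three edges of a triangle.
The vertex set of any face with at most three sides contains a small set.

We first find two disjoint small sets.
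Euler's formula gives $\sum_F(4-|F|)=8$, where $|F|$ is the number of sides of the face $F$.
If there is no bigon, there are at least eight triangular faces.
Each touches at most six other faces, so two of them are disjoint.
If there is a bigon, it touches at most four other faces.
Two of these lie across its edges, and they are not bigons.
So the bigon and the faces touching it contribute at most $2+1+1+2+2=8$ to the sum.
Equality requires triangles across both edges and bigons opposite both vertices, which forces $n=3$.
Hence some face with at most three sides is disjoint from the bigon.

Let $X$ and $Y$ be disjoint small sets.
At most six edges leave $X$, and each component of $G-X$ needs at least four of them.
So $G-X$ is connected, and likewise $G-Y$.
Contract $X$ and $Y$ to vertices $x$ and $y$, and add the edge $xy$.
No vertex disconnects the resulting graph, so we may order its vertices as in~\cite{LEC}.
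Expand $X$ and $Y$ again, each in any order.
In the resulting order on $G$, every vertex but the first has an earlier neighbor, and every vertex but the last has a later one.
Moreover, the last vertex of $X$ and the first vertex of $Y$ each have exactly two edges to earlier vertices.

Put the $i$-th crossing at height $i$, with its overpass slightly raised.
The first and last crossings carry two local extrema each.
A crossing with one or three edges to earlier vertices carries one.
Suppose that a crossing has two such edges, and that they are opposite.
Then a cycle through earlier vertices and a cycle through later vertices would cross at this point and meet nowhere else, which is impossible in the plane.
So the two edges are adjacent, and the crossing carries no extremum.
There are therefore at most $4+(n-4)=n$ extrema, half of which are maxima.
\end{proof}

The inequality in the next lemma has long been conjectured for all knots.
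It is usually attributed to Fox; see Murasugi~\cite{M2} for earlier cases.

\begin{lemma}\label{lem:third}
If a knot $K$ has an alternating diagram with $n\geq1$ crossings, then $b(K)\leq\lfloor n/3\rfloor+1$.
\end{lemma}

\begin{proof}
Let $P_0,\dots,P_{2n-1}$ be the passages in order along $K$.
Form a graph with the edges $e_i=P_iP_{i+1}$, indexed modulo $2n$, and with a {\it chord\/} joining the two passages of each crossing.
Every edge and chord joins an overpass to an underpass, and we direct it that way.
Let $M$ be a matching consisting of edges $e_i$, and reverse the edges of $M$.
A directed cycle must now use edges in $M$ and outside $M$ alternately.
If there is no such {\it alternating cycle\/}, we can choose heights that decrease along all arrows.
The local maxima on $K$ are then the overpasses not covered by $M$, so $b(K)\leq n-|M|$.

Put $m=\lfloor(2n-1)/3\rfloor$, so that $n-m=\lfloor n/3\rfloor+1$, and start with
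$$M_0=\{e_{3j+1}:0\leq j<m\}.$$
The chords together with $M_0$ form disjoint paths and cycles.
In each such cycle, take the edge $e_{3j+1}$ with the least $j$ and replace it by $e_{3j}$, which we call a {\it shifted\/} edge.
This gives a matching $M$ with $m$ edges.

Suppose that $C$ is an alternating cycle for $M$.
All its vertices are covered by $M$.
If $C$ has no shifted edge, its edges outside $M$ are chords, since no $e_i$ joins two different edges of $M_0$.
Then $C$ is one of the cycles in which an edge was replaced, which is absurd.

So let $e_{3j}$ be the shifted edge of $C$ with the largest $j$, and let $Z$ be the cycle that produced it.
Follow $C$ from $P_{3j}$ to $P_{3j+1}$.
Since $P_{3j+2}$ is uncovered, $C$ continues along a chord of $Z$.
Whenever $C$ runs through another edge $e_{3i+1}$ of $Z$, we have $i>j$, and $C$ must again continue along a chord.
Indeed, $P_{3i}$ is uncovered, and $P_{3i+3}$ can be covered only by a shifted edge of index larger than $3j$.
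Thus $C$ follows $Z$ until it reaches the uncovered vertex $P_{3j+2}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a minimal diagram of $K$, with $n=c(K)$ crossings.
Its connected pieces can be folded separately and placed far apart.
So we may assume that it is connected, and that $n>0$.
All edge cuts of a $4$-valent graph are even, and a cut with two edges exhibits the diagram as a connected sum.
Splitting repeatedly, we write $K$ as an iterated connected sum of links $K_i$ with $4$-edge-connected diagrams, where the numbers $n_i$ of crossings add up to $n$.
These diagrams are minimal.
Hence $n_i\geq2$, and $K_i$ is a Hopf link if $n_i=2$ and a trefoil if $n_i=3$.

If every $n_i\leq3$, Lemmas~\ref{lem:rotated} and~\ref{lem:triangles} give $\Rib(K)\leq3n/\sqrt3=\sqrt3\,n$.
Otherwise, note that $2b(K_i)-2\leq n_i$ when $n_i\leq3$, while $2b(K_i)-2\leq n_i-2$ when $n_i\geq4$ by Lemma~\ref{lem:half}.
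Therefore
$$2b(K)-2\leq\sum_i\big(2b(K_i)-2\big)\leq n-2,$$
and Proposition~\ref{prop:upper} gives $\Rib(K)\leq\sqrt3\,n$.

A nontrivial alternating knot has an alternating diagram with $c(K)$ crossings~\cite{M1}.
So the second bound follows from Lemma~\ref{lem:third} and Proposition~\ref{prop:upper}.
\end{proof}

\section{Lower bounds of ribbonlength}\label{sec:lower}

In this section all ribbons have width $1$.
Both arguments replace the core by a more convenient curve.
Any simple closed curve that runs once around a component of the ribbon is isotopic to its core within the ribbon, so this does not change the link type.

\subsection{The order of growth}\

Let $g(x)$ be the distance from $x$ to $\Z$, and put
$$h(x,y)=y+g(x).$$
The function $h$ is $\sqrt2$-Lipschitz.
Its advantage over a linear function is that no bend can be nearly level.

\begin{lemma}\label{lem:zigzag}
On any unit segment in the plane, $h$ takes two values that differ by at least $\frac14$.
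The segment is a union of at most three segments on which $h$ is linear.
\end{lemma}

\begin{proof}
Let $X,Y\geq0$ be the lengths of the projections of the segment to the two axes.
The breaks of $g$ are $\frac12$ apart and $X\leq1$.
So the segment has at most three linear pieces, and one of them has length at least $\frac12$.
If $|X-Y|\geq\frac12$, then $h$ changes by at least $\frac14$ on that piece.
Otherwise $(X+Y)^2=2-(X-Y)^2>\frac74$, so $X+Y>\frac54$.
By periodicity, the values of $g$ at the two ends differ by at most $1-X$.
Hence those of $h$ differ by at least $Y-(1-X)>\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
The upper bound is Proposition~\ref{prop:upper}.
For the lower bound, consider a component of length $\ell$ in a folded ribbon link representing $K$.
Cut it along bends into $m=\lceil24\ell\rceil$ pieces, each of core length at most $\frac1{24}$.

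On the first bend of a piece, Lemma~\ref{lem:zigzag} gives two points, at signed distances $r_-,r_+\in[-\frac12,\frac12]$ from the midpoint, where $h\circ f$ differs by at least $\frac14$.
Keeping $r_\pm$ fixed, we follow these points through the piece and obtain two arcs.
By Subsection~\ref{subsec:bends}, $h\circ f$ changes along each arc by at most $2\sqrt2/24<\frac18$.
So a generic level of the piecewise linear function $h\circ f$, near the average of the two initial values, separates the two arcs.
This level contains an arc that runs between them from the first bend of the piece to the last.

Join these $m$ level arcs by segments along the dividing bends.
We obtain a simple closed curve running once around the component.
Each joining segment lies within distance $\frac12$ of the midpoint of its bend.
By Lemma~\ref{lem:zigzag}, the curve is therefore a union of at most $3m$ arcs on which $h\circ f$ is weakly monotone.

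The shear $(x,y,z)\mapsto(x,h(x,y),z)$ is isotopic to the identity and turns $h$ into a coordinate function.
After a small perturbation, this coordinate has at most
$$\lfloor3m/2\rfloor\leq2m-1<48\ell+1$$
local maxima on our curve.
Summing over the components gives $b(K)\leq48\Len+\mu$.
\end{proof}

\begin{corollary}\label{cor:beta}
If $K$ is a connected sum of trefoils, then $\Rib(K)\geq c(K)/144$.
Hence the least possible exponent $\beta$ in the ribbonlength crossing number problem is $1$, even for alternating knots.
\end{corollary}

\begin{proof}
With $n$ summands, $c(K)\leq3n$, and $b(K)=n+1$ by Schubert's theorem.
\end{proof}

\subsection{The optimal constant}\

Theorem~\ref{thm:sharp} rests on the fact that a component shorter than $2\sqrt3$ cannot have a very large linking number with another component of bounded length.

\begin{proposition}\label{prop:linking}
Let $R_n\cup R'_n$ be two-component folded ribbon links of width $1$ and bounded length.
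If their linking numbers tend to infinity in absolute value, then $\liminf\Len(R_n)\geq2\sqrt3$.
\end{proposition}

\begin{proof}
Suppose not, and pass to a subsequence with $\Len(R_n)\to\ell<2\sqrt3$.
We will show that the linking numbers are bounded along a further subsequence.

\medskip
\noindent{\bf Step I.} Passing to a limit

Parametrize the bends of both components by $\R/\Z$, proportionally to core length, and denote their planar images by $\beta_n(s)$ and $\beta'_n(t)$.
The planar images of $R_n$ and $R'_n$ meet and have bounded diameter, so we may translate them into a fixed disk.
The endpoints of the bends are uniformly Lipschitz.
After passing to a subsequence, $\beta_n$ and $\beta'_n$ converge uniformly to Lipschitz families $\beta(s)$ and $\beta'(t)$ of segments of length at least $1$.
Let $\lambda(s)$ and $\lambda'(t)$ be the lines containing these segments.

Suppose that two segments $\beta(s_1)$ and $\beta(s_2)$ are collinear and share at most one point.
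The distance between their far ends is at least the sum of their lengths, which is at least $2$.
Applying Lemma~\ref{lem:diag} to $R_n$ for large $n$, we get $\ell\geq2\sqrt3$, a contradiction.
By compactness, we conclude:
\begin{equation}\label{eq:common}
\text{all segments $\beta(s)$ lying on one line have a common interior point.}
\end{equation}

Say that a line $\sigma$ {\it serves\/} a closed interval of parameters if every $\beta(s)$ in that interval crosses $\sigma$ transversally at an interior point.
This is an open condition on $\sigma$, and for large $n$ it holds for $\beta_n$ too.
The crossing points then trace an embedded arc on $R_n$, lying in the vertical plane over $\sigma$.
We call it a {\it flat arc\/}.
By uniform transversality and the Lipschitz bound, the length of its projection to $\sigma$ is bounded independently of $n$.

Suppose that the circle is divided into intervals $[s_i,s_{i+1}]$ served by lines $\sigma_i$.
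Joining consecutive flat arcs by {\it bend segments\/}, along the bends at the $s_i$, gives a curve $\Gamma_n$ running once around $R_n$.
We call the points where $\sigma_i$ meets $\beta(s_i)$ and $\beta(s_{i+1})$ its {\it corners\/}.
We use the same terms for $R'_n$.

\medskip
\noindent{\bf Step II.} Choosing curves in general position

Call a line {\it exceptional\/} if it equals $\lambda'(t)$ for all $t$ in some open interval.
There are only countably many such lines.
We choose $\Gamma_n$ so that
\begin{enumerate}
\item[(a)] no $\lambda(s_i)$ is exceptional;
\item[(b)] no $\sigma_i$ is one of the lines $\lambda'(t)$;
\item[(c)] each corner lies on $\beta'(t)$ only for a nowhere dense set of $t$.
\end{enumerate}

If $\lambda$ is constant, then by \eqref{eq:common} one line serves the whole circle.
In this case $\Gamma_n$ is a closed flat curve without corners or bend segments.
Otherwise, let $I$ be a connected component of a level set of $\lambda$.
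By \eqref{eq:common}, some line serves a neighborhood of $I$.
On any interval extending $I$ to one side, $\lambda$ is continuous and nonconstant, so it takes uncountably many values.
Hence $I$ lies in the interior of a served interval whose endpoints have nonexceptional lines.
Finitely many of these interiors cover the circle, and their endpoints give a division satisfying (a).

The lines $\lambda'(t)$ form a Lipschitz curve, and hence a null set, in the two-dimensional space of lines.
Also, by (a), for each interval with rational endpoints, at most one point of $\lambda(s_i)$ lies on $\beta'(t)$ for all $t$ in that interval.
So only countably many points of $\lambda(s_i)$ are forbidden by (c).
A generic small perturbation of the $\sigma_i$ thus achieves (b) and (c).

Next we choose $\Gamma'_n$ on $R'_n$, with division points $t_j$ and lines $\sigma'_j$, so that
\begin{enumerate}
\item[(d)] $\beta'(t_j)$ contains no corner of $\Gamma_n$ and does not lie on any $\lambda(s_i)$;
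\item[(e)] for $t\in[t_j,t_{j+1}]$, the point $\beta'(t)\cap\sigma'_j$ lies on no $\sigma_i$;
\item[(f)] no corner of $\Gamma'_n$ lies on any $\lambda(s_i)$.
\end{enumerate}
By (b), each $\beta'(t)$ has an interior point on no $\sigma_i$.
A transversal line through that point serves a neighborhood of $t$ and satisfies (e) there.
So (e) can be arranged for any sufficiently fine division.
By (a) and (c), the parameters violating (d) form a closed nowhere dense set, which we avoid.
By (d), a small perturbation of the $\sigma'_j$ then gives (f).

\medskip
\noindent{\bf Step III.} Counting crossings

The linking number is the signed number of crossings of $\Gamma_n$ over $\Gamma'_n$, counted after an arbitrarily small generic translation.
Each curve has a fixed number of flat arcs and bend segments.
So it suffices to bound the contribution of each pair of them for large $n$.
Two flat arcs do not cross, by (e).
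Two bend segments cross at most once, by (d).

Consider a flat arc $\gamma$ of one curve and a bend segment of the other.
By (b) and (f), the bend segment pierces the vertical plane of $\gamma$ in at most one point $P$.
If it does, the contribution is, up to sign, the algebraic intersection number in that plane of $\gamma$ with a vertical ray from $P$.
Let $\xi$ be the horizontal coordinate in this plane, with $\xi(P)=0$.
By (d) and (f), the ends of $\gamma$ satisfy $|\xi|>\delta$ for some $\delta>0$ independent of $n$.

Cut $\gamma$ along the two lines $|\xi|=\delta$.
Unless it is all of a closed flat curve, a piece that reaches $\xi=0$ has a projection of length at least $2\delta$.
So the number of such pieces is bounded.
Each piece is embedded, and it can be completed to a simple closed curve without adding intersections with the ray.
By the Jordan curve theorem, it contributes $0$ or $\pm1$.
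Hence the linking numbers are bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The link $T(p,pn)$ is a closed $p$-braid with $p$ components, so its bridge number is $p$.
By Proposition~\ref{prop:upper}, $\Rib(T(p,pn))\leq2\sqrt3\,p$.
Choose folded ribbons of width $1$ for these links, with lengths within $1/n$ of the infimum.
Their lengths are bounded, and any two components have linking number $\pm n$.
By Proposition~\ref{prop:linking}, the length of each of the $p$ components has lower limit at least $2\sqrt3$.
Therefore $\Rib(T(p,pn))$ tends to $2\sqrt3\,p$.
\end{proof}

\end{document}
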